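\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\KK{{\mathbb K}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\cN{{\mathcal N}}
\def\cX{{\mathcal X}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\wdg{{\textstyle\bigwedge}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\coker{\operatorname{coker}}

\begin{document}
\title{Factorially graded rings of complexity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

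\begin{abstract}
Pointed factorially graded algebras of complexity one are complete
intersections of trinomials. We show that the classification problem
becomes universal in complexity two: every singularity type defined over
$\QQ$ occurs in the moduli of three-dimensional standard graded factorial
algebras with an isolated singularity. Six generators suffice, and seven
suffice among Gorenstein algebras. In particular, smooth surfaces with
Picard group $\ZZ$ satisfy Murphy's law. We also show that Cox rings of
log del Pezzo surfaces with class group $\ZZ$ can need arbitrarily many
generators.
\end{abstract}

\maketitle

\section{Statement of the results}

Let $\KK$ be an algebraically closed field of characteristic zero.
A finitely generated normal $\KK$-algebra $R$, graded effectively by a
finitely generated abelian group $K$, is {\em factorially graded\/} if
unique factorization holds for its homogeneous elements. The grading is
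{\em pointed\/} if $R_0=\KK$, and its {\em complexity\/} is
$\dim(R)-\operatorname{rk}(K)$. Cox rings of Mori dream spaces are the
main examples.

In complexity one these algebras are completely known.
Mori~\cite{Mo} and Ishida~\cite{Is} treated the factorial ones of
dimension two and three, and Hausen and Herppich~\cite{HaHe} settled the
general case. Each algebra is a complete intersection of trinomials, given
by discrete data and a configuration of points on the projective line.
In higher complexity there are constructions of large explicit classes,
see~\cite{HaHiWr}. We ask whether the algebras of complexity two can again
be listed by discrete data and free parameters. The answer is no,
already for standard gradings in dimension three: the parameters are
subject to arbitrary polynomial equations.

To make this precise, consider a homogeneous ideal $I$ in the standard
graded ring $S:=\KK[T_0,\ldots,T_n]$. The ideals with the same Hilbert
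function as $I$ form a projective scheme~\cite{HaSt}. We write
$\Lambda(I)$ for its completed local ring at $I$; it governs the flat
graded deformations of $S/I$. Two complete local $\KK$-algebras are
{\em of the same type\/} if they become isomorphic after adjoining finitely
many power series variables to each. For a complete intersection,
$\Lambda(I)$ is regular.

Our construction starts with $n\in\{5,6\}$ and an arbitrary homogeneous
ideal $\fa\subsetneq S$ of finite colength. Set $M:=S/\fa$ and fix $k_0$
with $M_k=0$ for $k\ge k_0$.
\begin{itemize}
\item For $n=5$, set $f:=0$, $d:=1$ and $\ell:=3$.
\item For $n=6$, let $f\in S$ define a smooth hypersurface of degree
$d\ge k_0+7$ and set $\ell:=6$.
\end{itemize}
Put $A:=S/\langle f\rangle$. In both cases, $W:=\Proj A$ is a smooth
fivefold with Picard group generated by $\cO(1)$. Choose an exact sequence
of graded $A$-modules
\begin{equation}\label{eq:syz}
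0\to E\to F_{\ell-1}\xrightarrow{\delta_{\ell-1}}\cdots
\xrightarrow{\delta_2}F_1\xrightarrow{\delta_1}F_0=A\to M\to 0,
\end{equation}
where the $F_j$ are free on finitely many generators of nonnegative
degree. Adding copies of $A$ to $F_{\ell-1}$ and $E$, we arrange that $E$
has odd rank $2p+1\ge5$. The sheaf $\cE$ on $W$ associated with $E$ is
locally free. Write $\det\cE\cong\cO(e)$ and, for $t\in\ZZ$, set
$$
V\ :=\ H^0(W,(\wdg^2\cE)(t)),\qquad\qquad b\ :=\ e+pt.
$$
The submaximal Pfaffians of a section $\varphi\in V$ are the components
of the map
$$
\pi\ :=\ \tfrac{1}{p!}\,\varphi^{p}\wedge -\ \colon\ \cE\ \to\ \cO(b).
$$
Let $X_\varphi\subseteq W\subseteq\PP_n$ be the zero scheme of $\pi$, let
$I(\fa,\varphi)\subseteq S$ be its homogeneous ideal and set
$$
R(\fa,\varphi)\ :=\ S/I(\fa,\varphi).
$$

\begin{theorem}\label{thm:main1}
For every $\fa$ as above and every sufficiently large $t$, there is a
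$\varphi\in V$ such that $R:=R(\fa,\varphi)$ has the following properties.
\begin{enumerate}
\item[(i)] The algebra $R$ is factorial of dimension three, and
$\Spec R$ is smooth outside the origin. Its $\ZZ$-grading is effective,
pointed and of complexity two.
\item[(ii)] The rings $\Lambda(I(\fa,\varphi))$ and $\Lambda(\fa)$ are of
the same type.
\item[(iii)] For $n=5$, the local cohomology $H^2_\fm(R)$ at the origin is
the direct sum of shifts of $M$ and of its $\KK$-dual. For $n=6$, the
algebra $R$ is Gorenstein.
\end{enumerate}
\end{theorem}

\begin{example}
Take $n=5$ and
$$
\fa\ =\ \langle T_0^4,\ T_0T_1,\ T_1^3,\ T_iT_j;\
0\le i\le5,\ 2\le j\le5\rangle.
$$
The Hilbert function of $S/\fa$ is $(1,6,2,1)$. By Macaulay duality, an
ideal with this Hilbert function amounts to a cubic form, up to scalars,
and a pencil of quadrics containing its derivatives. The binary cubics
which are not cubes give a family of dimension $11$, and the cubes give one
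of dimension $24$. Our ideal belongs to $x^3$ and $\langle x^2,y^2\rangle$
and lies in the closure of both. Thus the factorial algebra
$R(\fa,\varphi)$ lies on components of its Hilbert scheme whose dimensions
differ by $13$.
\end{example}

Following Vakil~\cite{Va}, a moduli problem satisfies {\em Murphy's law\/}
if it exhibits all singularity types. This is known for homogeneous ideals
of finite colength~\cite{Er,Je}, and Theorem~\ref{thm:main1} carries it over
to factorial rings.

\begin{theorem}\label{thm:main2}
Let $Z$ be a scheme of finite type over $\QQ$ and $z\in Z(\KK)$. Then there
is a standard graded factorial algebra $S/I$ of dimension three, with six
generators and an isolated singularity, such that $\Lambda(I)$ is of the
same type as $\widehat{\cO}_{Z_\KK,z}$. There is also a Gorenstein such
algebra with seven generators.
\end{theorem}

The number seven is optimal, since Gorenstein ideals of codimension at
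most three are unobstructed by~\cite{BuEi}. With four generators one only
has hypersurfaces. We leave open the case of five generators, which is
tied to rank two bundles on $\PP_4$.

The algebras of Theorem~\ref{thm:main1} are the Cox rings of the surfaces
$X_\varphi$. Vakil proved Murphy's law for smooth surfaces by means of
abelian covers of blown up planes. His surfaces carry the incidence data
on many independent curves and so have large Picard number. It turns out
that Picard number one is enough.

\begin{theorem}\label{thm:main3}
For $Z$ and $z$ as before, there is a smooth projectively normal surface
$X\subseteq\PP_5$ with very ample canonical class and
$\Pic(X)=\ZZ\cdot\cO_X(1)$ whose miniversal deformation ring is of the same
type as $\widehat{\cO}_{Z_\KK,z}$. In particular, smooth Mori dream surfaces
satisfy Murphy's law.
\end{theorem}

These surfaces are of general type, and we make no such claim for Fano
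varieties. However, the complete intersection property of complexity one
is lost in the Fano case as well.

\begin{theorem}\label{thm:main4}
For every $r\ge8$ with $3\nmid r+1$, there is a log del Pezzo surface with
divisor class group $\ZZ$ whose Cox ring needs at least
$\lfloor r/3\rfloor$ generators. This ring is factorial and Gorenstein of
dimension three, with an isolated rational singularity.
\end{theorem}

By comparison, a three-dimensional rational complete intersection
singularity has embedding dimension at most five; this follows from the
formulas for multiplicity and embedding dimension in~\cite[Section~2]{Re}.

Several ingredients of the proofs are classical. Pfaffian subschemes
attached to vector bundles are due to Okonek~\cite{Ok} and
Walter~\cite{Wa}, building on~\cite{BuEi}, and we describe their normal
bundle as in~\cite{KlMR}. The idea of comparing a Hilbert scheme with the
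deformations of a module of finite length comes from the theory of space
curves~\cite{MDPe}; for the comparison of a module with associated maximal
Cohen--Macaulay modules, see~\cite{Ile}. The Picard group is computed by
Lefschetz's monodromy method; Ein~\cite{Ein} proved a Noether--Lefschetz
theorem for determinantal surfaces. The blow ups used for
Theorem~\ref{thm:main4} are familiar from~\cite{Or}, and~\cite{KeMc} is a
general study of log del Pezzo surfaces of Picard number one.

\section{Proof of the results}

For a sheaf $\mathcal F$, we write
$H^i_*(\mathcal F):=\bigoplus_kH^i(\mathcal F(k))$. The ring $A$ is
Gorenstein of dimension six, with canonical module $A(w)$, where $w=-6$
for $n=5$ and $w=d-7$ for $n=6$. We have $H^i_*(\cO_W)=0$ for $1\le i\le4$,
and hence also $h^{2,0}(W)=0$. Set $E_0:=M$,
$E_j:=\operatorname{im}(\delta_j)$ for $0<j<\ell$, and $E_\ell:=E$.

\begin{lemma}\label{lem:coh}
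The syzygies in~\eqref{eq:syz} have the following properties.
\begin{enumerate}
\item[(i)] We have $H^0_*(\cE)=E$, $H^i_*(\cE)=0$ for $i=1,3,4$ and
$H^i_*(\cE^*)=0$ for $i=1,2$. The module $H^2_*(\cE)$ equals $M$ for $n=5$
and vanishes for $n=6$.
\item[(ii)] We have $\Ext^1_A(E_j,F_{j-1})_0=0$ for $1\le j\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Splitting~\eqref{eq:syz} into short exact sequences gives
$H^i_\fm(E)\cong H^{i-\ell}_\fm(M)$ for $i\le5$. Together with Serre
duality, this shows~(i). The group in~(ii) equals
$\Ext_A^{j+1}(M,F_{j-1})_0$. By local duality, $\Ext^i_A(M,A(-k))_0$
vanishes for $i\ne6$ and is dual to $M_{w+k}$ for $i=6$. The index $i=6$
only occurs for $n=6$, and then $w+k\ge k_0$ holds for all $k\ge0$.
\end{proof}

Let us specify how large $t$ must be. First fix an exact sequence
\begin{equation}\label{eq:pres}
G_2\to G_1\to G_0\to E\to0
\end{equation}
with finitely generated graded free $A$-modules $G_i$, and an upper bound
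$N$ for the degrees of their generators. By Serre vanishing and duality,
the following holds for all large $t$.
\begin{enumerate}
\item[(a)] The space $V$ generates the $2$-jets of $(\wdg^2\cE)(t)$ at
any point and the $1$-jets at any two distinct points simultaneously.
Moreover, $H^1((\wdg^2\cE)(t))=0$.
\item[(b)] We have $b>d$, $t>2k_0+5$ and $2b+t+w>0$.
\item[(c)] We have $H^0(\cE^*(k-t))=0$ for all $k\le N$.
\item[(d)] The groups $H^2((\Sym^2\cE^*)(-t))$, $H^2(\cE(-b))$ and
$H^3(\cE^*(-b-t))$ vanish.
\end{enumerate}

Let $O$ be the $\mathrm{GL}_{2p+1}$-orbit of alternating matrices of rank
$2p-2$. Near a matrix whose upper left block of size $2p-2$ is invertible,
the ideal of submaximal Pfaffians is generated by the three entries
$u=(u_1,u_2,u_3)$ of the Schur complement of that block. The map $u$ is a
submersion, and $u=0$ expresses three matrix entries through the others.
Thus $O$ is rational and of codimension three. The matrices of smaller rank
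have codimension ten.

Let $V^\circ\subseteq V$ consist of the sections having rank at least
$2p-2$ everywhere. By~(a), its complement is closed of codimension at least
five. Consider
$$
\cX\ :=\ \{(x,\varphi)\in W\times V;\ \operatorname{rk}\varphi(x)=2p-2\}.
$$
This is a Zariski locally trivial bundle over $W$ whose fiber is the
product of $O$ and an affine space. So it is smooth and irreducible of
dimension $\dim V+2$. Over $V^\circ$, the projection $\cX\to V$ is proper
with fibers $X_\varphi$. Let $U\subseteq V^\circ$ be the dense open set of
its regular values.

\begin{proposition}\label{prop:surface}
Let $\varphi\in U$. Set $X:=X_\varphi$ and write
$R:=R(\fa,\varphi)=A/J$.
\begin{enumerate}
\item[(i)] $X$ is a smooth connected surface with $R=H^0_*(\cO_X)$ and
$\omega_X=\cO_X(2b+t+w)$.
\item[(ii)] The sequence $H^0_*(\cE^*)(-t)\to E\to A(b)\to R(b)\to0$ is
exact. In particular, $J_k=0$ holds for $k<b$.
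\item[(iii)] Theorem~\ref{thm:main1}~(iii) holds for $R$, and
$H^1(\cO_X)=H^1(\cO_X(1))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The scheme $X$ is smooth of codimension three in $W$, or empty. By the
theorem of Buchsbaum and Eisenbud~\cite{BuEi}, its ideal sheaf $\cJ$ has
the resolution
\begin{equation}\label{eq:pf}
0\to\cO(-b-t)\xrightarrow{\pi^*}\cE^*(-t)\xrightarrow{\varphi}\cE
\xrightarrow{\pi}\cJ(b)\to0.
\end{equation}
Dualizing gives the formula for $\omega_X$. By Lemma~\ref{lem:coh}, the
kernel $\mathcal K$ of $\pi$ satisfies
$$
H^1_*(\mathcal K)=H^2_*(\mathcal K)=0,\qquad
H^3_*(\mathcal K)=H^3_*(\cE^*)(-t).
$$
It follows that~\eqref{eq:pf} stays exact under $H^0_*$ and that
$H^1_*(\cJ)=0$. This gives $R=H^0_*(\cO_X)$ and, as $E$ lives in
nonnegative degrees, assertion~(ii). In particular $H^0(\cO_X)=\KK$, so
$X$ is nonempty and connected.

Next, $H^2_\fm(R)=H^1_*(\cO_X)=H^2_*(\cJ)$ sits in an exact sequence
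$$
0\to H^2_*(\cE)(-b)\to H^1_*(\cO_X)\to H^3_*(\cE^*)(-b-t)\to0.
$$
For $n=6$, the outer terms vanish. Then $R$ is Cohen--Macaulay, and it is
Gorenstein by the formula for $\omega_X$. For $n=5$, the left term is
$M(-b)$ and lives in the degrees from $b$ to $b+k_0-1$. The right term is a
shift of the dual of $M$ and lives in degrees at least $b+t-5-k_0$.
By~(b), the sequence splits and its terms vanish in degrees zero and one.
\end{proof}

The next statement provides factoriality.

\begin{proposition}\label{prop:pic}
There is a $\varphi\in U$ with $\Pic(X_\varphi)=\ZZ\cdot\cO(1)$.
\end{proposition}

\begin{proof}
Our surfaces have irregularity zero, so their Picard and N\'eron--Severi
groups agree. By a theorem of Andr\'e, any smooth proper family over an
irreducible $\KK$-variety has a closed fiber for which specialization from
the geometric generic fiber is an isomorphism of N\'eron--Severi groups;
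see~\cite[Theorem~1.1, Remark~1.3]{MaPo}. It therefore suffices to treat the
geometric generic fiber of $\cX\to V$. All data are defined over a finitely
generated field, and the N\'eron--Severi group is unchanged by extensions
of algebraically closed fields. So we may assume $\KK=\CC$.

\smallskip\noindent{\em Step 1: the discriminant.}
A point $(x,\varphi)\in\cX$ is critical for $\cX\to V$ exactly when the
differential of $u\circ\varphi$ at $x$, a $3\times5$ matrix, has rank at
most two. These matrices form an irreducible variety of codimension three.
By~(a), the critical locus $\Sigma$ is irreducible of dimension
$\dim V-1$.

At a general point of $\Sigma$ the rank is two. Then $X_\varphi$ is, near
$x$, a singular hypersurface in a smooth threefold. As $V$ generates
$2$-jets, the quadratic part of its equation can be chosen freely. So in
general $x$ is an ordinary double point.

Being critical at a given point imposes six conditions on $\varphi$.
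By~(a), the triples $(x,x',\varphi)$ with $x\ne x'$ both critical have
dimension at most $10+\dim V-12<\dim\Sigma$. The same bound holds for the
triples with $x$ critical and $\operatorname{rk}\varphi(x')<2p-2$. Hence
the closure $\Delta\subseteq V$ of the image of $\Sigma$ is an irreducible
hypersurface, and the fiber over its general point has a single singularity,
an ordinary double point. By Bertini's theorem, $\cX\to V$ is a Lefschetz
fibration over a general line.

\smallskip\noindent{\em Step 2: monodromy fixes all line bundles.}
The set $V\setminus U$ is the union of $\Delta$ and a set of codimension
at least five. Therefore $\pi_1(U)$ is generated by mutually conjugate
meridians of $\Delta$. Fix a very general $\varphi\in U$ and set
$X:=X_\varphi$. The meridians act on $H^2(X,\ZZ)$ by the
Picard--Lefschetz reflections
$$
\alpha\ \mapsto\ \alpha+(\alpha\cdot v)\,v,
$$
where the vanishing cycles $v$ are conjugate up to sign. The subgroup
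$\Pic(X)\subseteq H^2(X,\ZZ)$ is the Picard group of the geometric generic
fiber. It is stable under monodromy, and the monodromy determines the
Galois action on it.

Suppose that $\alpha\cdot v\ne0$ for some $\alpha\in\Pic(X)$ and some $v$.
Then $v$ lies in $\Pic(X)_\QQ$, and hence so do all vanishing cycles. They
are then orthogonal to $H^{2,0}(X)$, which is consequently fixed pointwise
by the monodromy. By~\cite[Th\'eor\`eme~4.1.1]{De}, the invariant classes
are the restrictions of classes on a smooth projective compactification
$\overline{\cX}$. Restriction respects Hodge types and $H^{2,0}(X)\ne0$
by~(b), so $h^{2,0}(\overline{\cX})\ne0$. But $\overline{\cX}$ is
birational to the product of $W$ and a projective space, and
$h^{2,0}(W)=0$. This contradiction shows that the Galois group acts
trivially on the Picard group of the geometric generic fiber.

\smallskip\noindent{\em Step 3: descent.}
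Let $L:=\CC(\cX)$ and let $X_L$ be the base change of the generic fiber to
$L$. It has a tautological $L$-point $o$. Hence every Galois invariant
class descends, and Step~2 gives $\Pic(X_L)=\Pic(X_{\overline L})$. Now
$X_L\setminus\{o\}$ is the generic fiber of
$$
\mathcal Y:=\{(x,x',\varphi);\ x\ne x',\ (x,\varphi),(x',\varphi)\in\cX\}
\ \to\ \cX,\qquad(x,x',\varphi)\mapsto(x,\varphi).
$$
By~(a), the variety $\mathcal Y$ is a Zariski locally trivial bundle over
the complement of the diagonal in $W\times W$, whose fiber is the product
of $O\times O$ and an affine space. In particular it is smooth, and
$\Pic(\mathcal Y)$ maps onto $\Pic(X_L\setminus\{o\})=\Pic(X_L)$.

We have $O=\mathrm{GL}_{2p+1}/H$, where $H$ is an extension of
$\mathrm{Sp}_{2p-2}\times\mathrm{GL}_3$ by a unipotent group. Every
character of $H$ is a power of the determinant and so extends to
$\mathrm{GL}_{2p+1}$. As the latter has trivial Picard group, so have $O$
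and $O\times O$, over any extension field of $\CC$. Thus
$\Pic(\mathcal Y)$ is generated by the two hyperplane classes of
$W\times W$. On $X_L$, the first becomes trivial and the second becomes
$\cO(1)$.
\end{proof}

From now on, fix $\varphi\in U$ and write $X$, $I$, $J$, $R$ for the
associated objects. Let $\cN$ be the normal bundle of $X$ in $W$. Sending
$\psi\in V$ to the first order deformation $X_{\varphi+\varepsilon\psi}$
defines a linear map $\nu\colon V\to H^0(\cN)$.

\begin{lemma}\label{lem:normal}
We have $\dim\coker(\nu)\le\dim\Ext^1_A(E,E)_0$.
\end{lemma}

\begin{proof}
The normal space of $O$ at a matrix is the second exterior power of the
cokernel of that matrix. So $\nu$ is induced by the projection
$$
(\wdg^2\cE)(t)\ \to\ (\wdg^2\coker\varphi)(t)|_X\ =\ \cN.
$$
Restricting to $X$ has no effect here, because $\coker\varphi=\cJ(b)$ and
$\cJ$ annihilates $\wdg^2\cJ$. Indeed, for local sections $g_i$ of $\cJ$,
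the expression $g_1(g_2\wedge g_3)$ is symmetric in $g_1,g_2$ and
alternating in $g_2,g_3$, hence zero.

Let $C$ be the locally free resolution~\eqref{eq:pf} of $\cJ(b)$. The
antisymmetric summand of $C\otimes C$, twisted by $t$, is a complex
\begin{multline*}
0\to\cE^*(-b-t)\to(\Sym^2\cE^*)(-t)\oplus\cE(-b)\\
\to\cE\otimes\cE^*\to(\wdg^2\cE)(t)
\end{multline*}
with cokernel $\cN$. Off $X$ it is exact, since there $C$ is locally
homotopy equivalent to a line bundle in degree zero. It has length three
and $X$ has codimension three. By the acyclicity lemma of Peskine and
Szpiro~\cite{PeSz}, it is a resolution of $\cN$. Now~(d) yields
$$
\dim\coker(\nu)\ \le\ h^1(\cE\otimes\cE^*)\ =\ \dim\Ext^1(\cE,\cE).
$$
Finally, $H^0_*(\cE)=E$ and $H^1_*(\cE)=0$ show that every extension of
$\cE$ by itself comes from a graded extension of $E$ by itself.
\end{proof}

We now compare the deformations of $M$ and $R$. Below, $B$ and $B'$ are
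local Artinian $\KK$-algebras with residue field $\KK$, and
{\em reduction\/} means $-\otimes_B\KK$. A {\em small extension\/} is a
surjection $B'\to B$ with one-dimensional kernel. We use three standard
facts.
\begin{enumerate}
\item[(F1)] The kernel of a surjection of flat $B$-modules is flat, and its
formation commutes with base change.
\item[(F2)] If a complex $L_2\to L_1\to L_0$ of flat $B$-modules has exact
reduction, then it is exact and $\coker(L_1\to L_0)$ is flat.
\item[(F3)] If the reduction of a flat coherent sheaf on a projective
$B$-scheme has vanishing $H^1$, then $H^0$ of the sheaf is flat and commutes
with base change.
\end{enumerate}
Let $\mathsf H_\fa$ and $\mathsf H_I$ be the functors of graded embedded
deformations. They are prorepresented by $\Lambda(\fa)$ and $\Lambda(I)$.
Define a third functor by letting $\mathsf P(B)$ be the set of the following
data:
\begin{itemize}
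\item a lift $f_B\in S_d\otimes B$ of $f$, required to be zero for $n=5$;
we set $A_B:=(S\otimes B)/\langle f_B\rangle$ and write $F_{j,B}$ for the
free $A_B$-module with the same basis as $F_j$;
\item graded lifts $\delta_{j,B}\colon F_{j,B}\to F_{j-1,B}$ of the
$\delta_j$ which form a complex and for which $M_B:=\coker\delta_{1,B}$ is
flat; we set $E_B:=\ker\delta_{\ell-1,B}$;
\item a lift $\varphi_B\in H^0((\wdg^2\cE_B)(t))$ of $\varphi$, where
$\cE_B$ is the sheaf on $\Proj A_B$ associated with $E_B$.
\end{itemize}
The last item makes sense: by~(F1) and Nakayama's lemma, the complex is
exact and its syzygies $E_{j,B}$ are flat lifts of the $E_j$. In particular
$\cE_B$ is a locally free lift of $\cE$.

\begin{lemma}\label{lem:P}
The functor $\mathsf P$ has the following properties.
\begin{enumerate}
\item[(i)] It is prorepresented by a power series ring over $\Lambda(\fa)$.
\item[(ii)] Let $B'\to B$ be a small extension and $\xi\in\mathsf P(B)$.
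Given a lift $f_{B'}$ of $f_B$ and a $B'$-flat graded $A_{B'}$-module
$E_{B'}$ lifting $E_B$, there is a lift of $\xi$ to $\mathsf P(B')$
inducing $f_{B'}$ and, up to isomorphism of lifts, $E_{B'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $M_B$ of $S\otimes B$ defines a map
$\mathsf P\to\mathsf H_\fa$. Conversely, given $M_B$, every $f_B$
annihilates it; for $n=6$ this holds because $M_d=0$. The remaining data
are obtained by choosing successively arbitrary lifts
$$
\delta_{j,B}\in\Hom(F_{j,B},E_{j,B})_0,\qquad
\varphi_B\in H^0((\wdg^2\cE_B)(t)),
$$
where $E_{j,B}$ is the kernel of the preceding map. By~(F1), (F3) and~(a),
these are free $B$-modules of finite rank whose formation commutes with
base change. So each choice adjoins power series variables, which
proves~(i).

For~(ii), we construct flat lifts $E_{j,B'}$ of the $E_{j,B}$ by descending
induction, starting with $E_{\ell,B'}:=E_{B'}$. The obstruction to lifting
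the inclusion $E_{j,B}\to F_{j-1,B}$ to a graded map
$E_{j,B'}\to F_{j-1,B'}$ lies in
$$
\Ext^1_{A_{B'}}(E_{j,B'},F_{j-1})_0\ =\ \Ext^1_A(E_j,F_{j-1})_0,
$$
where equality holds by flatness. This group vanishes by
Lemma~\ref{lem:coh}. By~(F2), the lifted map is injective with flat
cokernel, which we take as $E_{j-1,B'}$. Composing projections and
inclusions gives the maps $\delta_{j,B'}$. Finally $\varphi_B$ lifts as
in~(i).
\end{proof}

Taking Pfaffians defines a map $\rho\colon\mathsf P\to\mathsf H_I$ as
follows. Since $H^1(\cO_W)=0$, we have $\det\cE_B\cong\cO(e)$. So
$\varphi_B$ gives a complex $\cE_B^*(-t)\to\cE_B\to\cO(b)$. Apply $H^0_*$.
By~(F3) and Lemma~\ref{lem:coh}, the result is a complex of flat modules
$$
H^0_*(\cE_B^*)(-t)\ \to\ E_B\ \to\ A_B(b)
$$
which lifts the exact sequence of Proposition~\ref{prop:surface}~(ii).
By~(F2), it is exact, and the image $J_B(b)$ of the second map defines a
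flat deformation $R_B=A_B/J_B$ of $R$. This is the value of $\rho$.
Condition~(c) gives the key property:
\begin{equation}\label{eq:trunc}
E_B\ \to\ J_B(b)\quad\text{is bijective in all degrees }\le N.
\end{equation}
Thus the ideal of $R_B$ remembers the generators, relations and second
syzygies of $E_B$.

\begin{proposition}\label{prop:smooth}
The map $\rho\colon\mathsf P\to\mathsf H_I$ is smooth.
\end{proposition}

\begin{proof}
Both functors are prorepresentable. So the lifts of an element along a
small extension, if there are any, form a torsor under the tangent space.
It therefore suffices to show that $\xi\in\mathsf P(B)$ lifts along a small
extension $B'\to B$ whenever $\rho(\xi)$ does, and that $\rho$ is surjective
on tangent spaces.

Let $I_{B'}$ be a lift of $\rho(\xi)$. For $n=6$, choose a lift
$f_{B'}\in I_{B'}$ of $f_B$. By~(F1), the image $J_{B'}\subseteq A_{B'}$ of
$I_{B'}$ is a flat lift of $J_B$. Since $E_B$ is flat,
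\eqref{eq:pres} lifts to an exact sequence ending in $E_B$.
By~\eqref{eq:trunc}, the resulting complex
$$
G_{2,B}\to G_{1,B}\to G_{0,B}\to J_B(b)\to0
$$
is exact in degrees at most $N$. We lift it to $A_{B'}$ from right to left,
starting with $J_{B'}(b)$. At each step, Nakayama's lemma and~(F1) show that
in degrees at most $N$ the kernel over $B'$ is flat and maps onto the kernel
over $B$. The generators of the next free module lie in these degrees, so
their images can be lifted into the kernel. We obtain a complex
$G_{2,B'}\to G_{1,B'}\to G_{0,B'}$ with exact reduction. By~(F2), its
cokernel is a flat lift of $E_B$. Now $\xi$ lifts by
Lemma~\ref{lem:P}~(ii).

We come to the tangent spaces; let $B=\KK[\varepsilon]$. The tangent space
of $\mathsf H_I$ is $\Hom_S(I,R)_0$. The maps vanishing on $f$ form the
subspace $\Hom_A(J,R)_0$, which equals $H^0(\cN)$ because
$R=H^0_*(\cO_X)$. For $n=6$, every value on $f$ is attained on the image of
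$\rho$, since $f_B$ is arbitrary. Let $T\subseteq\mathsf P(B)$ be the
subspace defined by $f_B=f$. It remains to show $\rho(T)=H^0(\cN)$.

Varying only $\varphi$ gives a subspace $V\subseteq T$, on which $\rho$
equals $\nu$. The class of $E_B$ defines a linear map
$$
\kappa\colon T\ \to\ \Ext^1_A(E,E)_0.
$$
It vanishes on $V$ and is surjective by Lemma~\ref{lem:P}~(ii). It also
vanishes on $T\cap\ker\rho$. Indeed, if $J_B=J\otimes B$,
then~\eqref{eq:trunc} identifies $E\otimes B$ and $E_B$ in degrees at most
$N$. As $E$ has generators and relations in these degrees, this extends to
a homomorphism $E\otimes B\to E_B$ lifting the identity, which is an
isomorphism by flatness. Consequently, $\kappa$ factors through
$\rho(T)/\nu(V)$. With Lemma~\ref{lem:normal}, we obtain
$$
\dim\rho(T)/\nu(V)\ \ge\ \dim\Ext^1_A(E,E)_0\ \ge\ \dim H^0(\cN)/\nu(V).
$$
Hence $\rho(T)=H^0(\cN)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
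Take $\varphi$ as in Proposition~\ref{prop:pic}. By
Proposition~\ref{prop:surface}, the algebra $R$ is the section ring of
$\cO_X(1)$ on the smooth surface $X$. So it is normal of dimension three,
smooth outside the origin, and $\Cl(R)=\Pic(X)/\ZZ\cdot\cO_X(1)=0$. This
gives~(i), and~(iii) is part of the same proposition. By
Lemma~\ref{lem:P}~(i) and Proposition~\ref{prop:smooth}, the ring
prorepresenting $\mathsf P$ is a power series ring over both $\Lambda(\fa)$
and $\Lambda(I)$. This gives~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
There is a homogeneous ideal $\fa$ of finite colength in five variables
such that $\Lambda(\fa)$ is of the same type as $\widehat{\cO}_{Z_\KK,z}$.
This is~\cite[Theorem~5.1]{Je}, which combines Vakil's theorem for surfaces
in $\PP_4$ \cite{Va} with the truncation argument of~\cite{Er}.

Adding a new variable $T'$ to both the ring and the ideal preserves the
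type. To see this, fix a space $Q$ of linear forms in the old variables
complementary to $\fa_1$. A deformation of $\fa+\langle T'\rangle$ over $B$
contains a unique element $T'-q$ with $q\in Q\otimes\fm_B$, and it amounts
to this $q$ together with a deformation of $\fa$. So we may apply
Theorem~\ref{thm:main1} with $n=5$ and with $n=6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $X\subseteq\PP_5$ be the surface just obtained. We have
$\omega_X=\cO_X(a)$ with $a>0$ by~(b). The ideal sheaf of $X$ has vanishing
$H^1_*$. So~(F3) and~(F2) identify $\mathsf H_I$ with the functor of
deformations of $X$ inside $\PP_5$. That functor is smooth over the functor
of abstract deformations of $X$ provided $H^1(\mathcal T_{\PP_5}|_X)=0$.
By the Euler sequence and $H^1(\cO_X(1))=0$, this group is the kernel of
$H^2(\cO_X)\to H^2(\cO_X(1))^6$. The dual map is the multiplication
$R_{a-1}^6\to R_a$, which is surjective. So the kernel vanishes.
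\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Take a nodal cubic in $\PP_2$ and blow up its node. Then blow up $r-1$ more
times, each time at the point where one fixed branch of the cubic meets the
newest exceptional curve. On the resulting surface $Y$, the strict
transform $C_0$ of the cubic and the exceptional curves $C_1,\ldots,C_r$
form a cycle, in this order. With $H$ the pullback of a line, we have
\begin{gather*}
C_0^2=6-r,\qquad C_1^2=\cdots=C_{r-1}^2=-2,\qquad C_r^2=-1,\\
-K_Y\sim C_0+\cdots+C_r,\qquad 3H\sim C_0+2C_1+\cdots+(r+1)C_r.
\end{gather*}
Let $\sigma\colon Y\to X$ contract the chain $C:=C_0+\cdots+C_{r-1}$. Then
$X$ is projective with one singular point, a cyclic quotient singularity of
order $\delta:=r^2-7r+1$. The group $\Cl(X)$ is generated by $\sigma_*H$ and
$D:=\sigma_*C_r$, subject to $3\sigma_*H=(r+1)D$. As $3\nmid r+1$, it is
infinite cyclic. Let $L$ be its ample generator. Then $-K_X\sim D\sim3L$,
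so $X$ is a log del Pezzo surface.

The Cox ring $R=\bigoplus_kH^0(X,kL)$ is factorial because $\Cl(X)$ is
free~\cite{ADHL}. It is log terminal because $X$ is log del
Pezzo~\cite{GOST}. Hence it has rational singularities and, being
factorial, is Gorenstein. The components of $C$ span a primitive sublattice
of the unimodular lattice $\Pic(Y)$. So $\Cl(X)$ maps onto the discriminant
group of this sublattice, which is the local class group $\ZZ/\delta\ZZ$.
Thus the local index one cover of $L$ is smooth, and so is $\Spec R$ outside
the origin.

To count generators, we restrict to $C_r\cong\PP_1$. Let $P_0$ and $P_1$ be
its intersection points with $C_0$ and $C_{r-1}$. In the negative of the
inverse intersection matrix of $C$, the entries at $(0,0)$, $(0,r-1)$ and
$(r-1,r-1)$ are $r/\delta$, $1/\delta$ and $(r^2-8r+8)/\delta$. This gives
$$
\sigma^*\sigma_*H|_{C_r}\sim h:=\frac{3rP_0+3P_1}{\delta},\qquad
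\sigma^*D|_{C_r}\sim g:=\frac{(r+1)P_0+(8-r)P_1}{\delta},
$$
where $\sim$ means that the difference is principal. Note that
$(r+1)g-3h=P_0-P_1$. Hence the section ring of the $\QQ$-divisor
$\sigma^*L|_{C_r}$ is the monoid algebra $\KK[\Gamma]$, where $\Gamma$
consists of the effective divisors $mh-jg$ with $m,j\in\ZZ$. Explicitly,
$$
\Gamma\ =\ \{(m,j)\in\ZZ^2;\ 3rm-(r+1)j\ge0,\ 3m+(r-8)j\ge0\}.
$$
Restriction defines a graded homomorphism $R\to\KK[\Gamma]$.

Its image contains every monomial for which both inequalities are strict.
Indeed, in degree $k>0$ these monomials span the sections of
$\lceil k\sigma^*L\rceil-C$ on $C_r$. They lift to $Y$, because
Kawamata--Viehweg vanishing gives
$$
H^1(Y,\lceil k\sigma^*L\rceil-C-C_r)\ =\
H^1(Y,K_Y+\lceil k\sigma^*L\rceil)\ =\ 0.
$$
The lifts belong to $R_k$, since $\lceil k\sigma^*L\rceil-C\le k\sigma^*L$.

The cone of $\Gamma$ is spanned by $(r+1,3r)$ and $(r-8,-3)$. The linear
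form $3m-j$ is positive on both, hence on $\Gamma\setminus\{0\}$. It takes
the value one at the elements
$$
(m,\,3m-1),\qquad 1\le m\le\lfloor r/3\rfloor,
$$
which satisfy both inequalities strictly. So these elements are
indecomposable in $\Gamma$, and their monomials lie in the image of $R$.
They are linearly independent modulo the square of the homogeneous maximal
ideal of $\KK[\Gamma]$. Therefore
$\dim\fm/\fm^2\ge\lfloor r/3\rfloor$ holds for the homogeneous maximal ideal
$\fm$ of $R$.
\end{proof}

\end{document}
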